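\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title{A short proof of the flag representation\\ of projection functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Goodey, Hinderer, Hug, Rataj and Weil proved that the $k$th projection function of a convex body $K\subset\R^d$ is, almost everywhere on the Grassmannian, the integral of a fixed kernel against a flag measure which depends continuously on $K$. We give a short elementary proof, which also covers their supplementary cases of validity. The projection is approximated by invertible linear maps. For these, a change of variables yields a representation with a continuous kernel, so that only polytopes have to be considered. Neither normal bundles nor translative integral formulas are needed. In a separate section, the explicit form of the kernel is recovered from a Gaussian integral.
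\end{abstract}

\section{Introduction}

Let $d\ge 3$ and $1\le k\le d-1$, and put $m:=d-k$ throughout. We write $\cK$ for the set of non-empty compact convex subsets of $\R^d$, with the Hausdorff metric, and $G(d,k)$ for the Grassmannian of $k$-dimensional subspaces. The $k$th projection function of $K\in\cK$ is
$$
v_k(K,E):=V_k(K|E),\qquad E\in G(d,k),
$$
where $K|E$ is the orthogonal projection and $V_k$ the $k$th intrinsic volume. For $k=d-1$, Cauchy's formula
$$
v_{d-1}(K,E)=\frac12\int_{S^{d-1}}\|u|E^\perp\|\,S_{d-1}(K,du)
$$
expresses this function through the surface area measure of $K$. For smaller $k$, the role of the sphere is taken by the flag manifold
$$
F(d,m):=\{(u,U)\in S^{d-1}\times G(d,m): u\in U\}.
$$
Flags were used by Ambartzumian \cite{Amb} for the width function in $\R^3$, and by Hinderer \cite{Hind} for general projection functions.

The measure in question is defined as follows. For a unit vector $u$, let $G_u:=\{U\in G(d,m):u\in U\}$, and let $\nu_u$ be the probability measure on $G_u$ which is invariant under the orthogonal maps fixing $u$. For a polytope $P$ and a continuous function $f$ on $F(d,m)$, put
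\begin{equation}\label{psi}
\int f\,d\psi_k(P,\cdot):=\sum_{F\in\cF_k(P)}V_k(F)\int_{n(P,F)}\int_{G_u}f(u,U)\langle U,F^\perp\rangle^2\,\nu_u(dU)\,\cH^{m-1}(du).
\end{equation}
Here $\cF_k(P)$ is the set of $k$-faces, $n(P,F)$ is the set of unit vectors in the normal cone $N(P,F)$, $F^\perp\in G(d,m)$ is orthogonal to $F$, and $|\langle U,L\rangle|$ is the Jacobian of the orthogonal projection from $U$ to $L$. The map $P\mapsto\psi_k(P,\cdot)$ has a weakly continuous extension to $\cK$, with values in the finite Borel measures on $F(d,m)$; see \cite{Hind,HHW}. This extension is, by definition, the flag measure $\psi_k(K,\cdot)$.

We give a new proof of the main result of Goodey, Hinderer, Hug, Rataj and Weil \cite[Theorem 2]{GHHRW}.

\begin{maintheorem}\label{main}
There is a Borel function $g$ on $G(d,k)\times F(d,m)$ such that, for every $K\in\cK$,
\begin{equation}\label{rep}
v_k(K,E)=\int_{F(d,m)}g(E,u,U)\,\psi_k(K,d(u,U))
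\end{equation}
for almost all $E\in G(d,k)$, the integral being absolutely convergent.
\end{maintheorem}

The further cases in which \eqref{rep} is established in \cite[Section 4]{GHHRW} are obtained at the same time (Theorem \ref{detailed}).

The kernel $g$ is in general discontinuous and of variable sign, so \eqref{rep} does not pass directly from polytopes to their limits. The proof in \cite{GHHRW} therefore works on the normal bundle of a general convex body. It combines a description of $\psi_k(K,\cdot)$ by generalized principal curvatures, a curvature formula for $v_k(K,E)$ deduced from translative integral geometry, and the regularity of a matrix of Grassmannian integrals studied in \cite{HRW}. The flag formulas for mixed volumes in \cite{HRW} and in the later paper \cite{HRW2} also rest on generalized curvatures.

Our argument uses none of these results. Instead of projecting onto $E$, we contract $E^\perp$ by a factor $t>0$. The $k$th intrinsic volume of the contracted body has a flag representation with a \emph{continuous} kernel, which can be checked on polytopes, and dominated convergence gives \eqref{rep} as $t\to0$. Two ideas are retained from \cite{HRW,GHHRW}: inverting the transform with kernel $\langle U,L\rangle^2$ on a finite-dimensional space for each fixed $u$, and controlling the singularity by averaging over rotations. We carry out the inversion by the standard construction of a canonical dual frame (see, for example, \cite{AAG}), which requires no integral to be evaluated.

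Section 2 fixes the notation, and Section 3 contains the complete proof. In Section 4, which is not needed for Theorem \ref{main}, we compute the kernel. Section 5 adds a few comments.

\section{Preliminaries}

We denote Hausdorff measure by $\cH^j$ and the unit ball by $B^d$, and put $\kappa_j:=\cH^j(B^j)$ and $\omega_j:=j\kappa_j$. The invariant probability measure on $G(d,k)$ is $\nu^d_k$. The following facts from convex geometry can be found in \cite[Chapter 4]{S}. The intrinsic volume $V_k$ is continuous on $\cK$, and for a polytope $P$ it is given by the external angle formula
\begin{equation}\label{angles}
V_k(P)=\kappa_m^{-1}\sum_{F\in\cF_k(P)}V_k(F)\,\cH^m(N(P,F)\cap B^d).
\end{equation}
(We count $P$ as a face of itself.) The area measure $S_k(K,\cdot)$ is weakly continuous and rotation covariant in $K$, and
$$
S_k(P,\cdot)=\binom{d-1}{k}^{-1}\sum_{F\in\cF_k(P)}V_k(F)\,\cH^{m-1}(n(P,F)\cap\cdot).
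$$

The space $\bigwedge_j\R^d$ carries its usual scalar product, and a linear map $R$ of $\R^d$ acts on it by $R(x_1\wedge\dots\wedge x_j)=Rx_1\wedge\dots\wedge Rx_j$. For a $j$-dimensional subspace $L$, let $\xi_L$ be the exterior product of an orthonormal basis of $L$; its sign will never matter. Then $\langle U,L\rangle^2=\langle\xi_U,\xi_L\rangle^2$, and $\|R\xi_L\|$ is the factor by which $R$ multiplies volumes in $L$. For a face $F$, $\xi_F$ refers to the subspace parallel to $F$. Completing a unit vector $u\in L$ to an orthonormal basis of $L$, we get from Hadamard's inequality that
\begin{equation}\label{hadamard}
\|R\xi_L\|\le\|Ru\|\qquad\text{if the operator norm satisfies }\|R\|\le1 .
\end{equation}

For $L\in G_u$, the integral $\int\langle U,L\rangle^2\,\nu_u(dU)$ does not depend on $L$. Summing over the $m$-dimensional coordinate subspaces through $u$, in an orthonormal basis containing $u$, shows that it equals $\binom{d-1}{k}^{-1}$. Hence the image of $\psi_k(K,\cdot)$ under $(u,U)\mapsto u$ is $S_k(K,\cdot)$, first for polytopes and then, by continuity, for all $K$.

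\section{Proof of Theorem \ref{main}}

For $E\in G(d,k)$ and $0\le t\le1$, define linear maps of norm $1$ by
$$
T_tx:=x|E+t\,(x|E^\perp),\qquad R_tx:=t\,(x|E)+x|E^\perp .
$$
Thus $T_0$ and $R_0$ are the orthogonal projections onto $E$ and $E^\perp$. The first lemma is a change of variables in \eqref{angles}.

\begin{lemma}\label{image}
For every polytope $P$ and $0<t\le1$,
$$
V_k(T_tP)=\omega_m^{-1}\sum_{F\in\cF_k(P)}V_k(F)\int_{n(P,F)}\frac{\|R_t\xi_{F^\perp}\|^2}{\|R_tu\|^m}\,\cH^{m-1}(du).
$$
\end{lemma}

\begin{proof}
Write $T=T_t$ and $R=R_t$. The $k$-faces of $TP$ are the sets $TF$ with $F\in\cF_k(P)$. Since $\langle Rx,Ty\rangle=t\langle x,y\rangle$, we have $N(TP,TF)=RN(P,F)$. Polar coordinates in $F^\perp$ give
\begin{align*}
\cH^m(N(TP,TF)\cap B^d)&=\|R\xi_{F^\perp}\|\,\cH^m(\{x\in N(P,F):\|Rx\|\le1\})\\
&=\frac{\|R\xi_{F^\perp}\|}{m}\int_{n(P,F)}\|Ru\|^{-m}\,\cH^{m-1}(du).
\end{align*}
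As $V_k(TF)=\|T\xi_F\|V_k(F)$, the assertion follows from \eqref{angles} once we know that $\|T\xi_F\|=\|R\xi_{F^\perp}\|$.

Choose an orthonormal basis $e_1,\dots,e_d$ with $e_1,\dots,e_k\in E$, and put $e_I:=\bigwedge_{i\in I}e_i$. If $|I|=k$, then $Te_I=t^ae_I$ and $Re_{I^c}=t^ae_{I^c}$ with the same exponent $a=|I\setminus\{1,\dots,k\}|=|\{1,\dots,k\}\setminus I|$. Moreover $|\langle\xi_F,e_I\rangle|=|\langle\xi_{F^\perp},e_{I^c}\rangle|$, these being complementary minors of an orthogonal matrix. So the two norms agree.
\end{proof}

The second lemma brings the numerator into the form required by \eqref{psi}.

\begin{lemma}\label{inversion}
There are a constant $c$ and a continuous real function $h(R,u,U)$ of a linear map $R$ of $\R^d$ and a flag $(u,U)\in F(d,m)$, which is a polynomial in $R$ for each fixed flag, such that
\begin{align}
\int_{G_u}h(R,u,U)\langle U,L\rangle^2\,\nu_u(dU)&=\|R\xi_L\|^2&&\text{for all }L\in G_u,\label{inteq}\\
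|h(R,u,U)|&\le c\,\|Ru\|^2&&\text{if }\|R\|\le1.\label{bound}
\end{align}
\end{lemma}

\begin{proof}
Put $p_L:=\xi_L\otimes\xi_L$, so that $\langle p_U,p_L\rangle=\langle U,L\rangle^2$. On the finite-dimensional space $H_u$ spanned by the tensors $p_L$, $L\in G_u$, consider the operator
$$
C_ux:=\int_{G_u}\langle x,p_U\rangle\,p_U\,\nu_u(dU).
$$
If $x\in H_u\setminus\{0\}$, then the continuous function $U\mapsto\langle x,p_U\rangle$ is not identically zero on $G_u$, and hence $\langle C_ux,x\rangle>0$. Thus $C_u$ is invertible, and $\theta(u,U):=C_u^{-1}p_U$ satisfies
$$
\int_{G_u}\theta(u,U)\langle U,L\rangle^2\,\nu_u(dU)=C_u^{-1}C_up_L=p_L,\qquad L\in G_u.
$$
Let $\ell_R$ be the linear functional with $\ell_R(\xi\otimes\eta)=\langle R\xi,R\eta\rangle$. Then $h(R,u,U):=\ell_R(\theta(u,U))$ is a polynomial in $R$ and satisfies \eqref{inteq}.

Fix one flag $(u_0,U_0)$ and write $\theta(u_0,U_0)$ as a finite sum $\sum_ic_ip_{L_i}$ with $L_i\in G_{u_0}$. Every flag has the form $(\rho u_0,\rho U_0)$ with $\rho\in O(d)$. Since $\rho p_L=p_{\rho L}$ and $C_{\rho u}\rho=\rho C_u$, we have $\theta(\rho u_0,\rho U_0)=\rho\,\theta(u_0,U_0)$, and so
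$$
h(R,\rho u_0,\rho U_0)=\sum_ic_i\|R\xi_{\rho L_i}\|^2 .
$$
The right-hand side is continuous in $(R,\rho)$ and $O(d)$ is compact, so $h$ is continuous. As $\rho u_0\in\rho L_i$, inequality \eqref{hadamard} gives \eqref{bound} with $c=\sum_i|c_i|$.
\end{proof}

For $0<t\le1$ we have $\|R_tu\|\ge t$, so the function
$$
g_t(E,u,U):=\omega_m^{-1}\|R_tu\|^{-m}\,h(R_t,u,U)
$$
is continuous. By \eqref{psi}, \eqref{inteq} and Lemma \ref{image},
\begin{equation}\label{rept}
V_k(T_tK)=\int_{F(d,m)}g_t(E,u,U)\,\psi_k(K,d(u,U))
\end{equation}
whenever $K$ is a polytope. Both sides are continuous in $K$. Therefore \eqref{rept} holds for all $K\in\cK$ and all $E\in G(d,k)$.

We define $g:=\lim_{t\to0+}g_t$ where this limit exists and is finite, and $g:=0$ elsewhere. This is a Borel function. For $u\notin E$ the limit exists by the continuity of $h$, and
\begin{equation}\label{gdef}
g(E,u,U)=\omega_m^{-1}\|u|E^\perp\|^{-m}\,h(R_0,u,U).
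\end{equation}
Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{detailed}
If $k\ge d-2$, then \eqref{rep} holds for all $K$ and $E$. If $k\le d-3$, then \eqref{rep} holds whenever
$$
I(K,E):=\int_{S^{d-1}}\|u|E^\perp\|^{2-m}\,S_k(K,du)<\infty ,
$$
where the integrand is $\infty$ on $E$. This condition is satisfied

\smallskip\noindent
{\bf (a)} by $(K,E)$ for $\nu^d_k$-almost all $E$, if $K$ is given;

\smallskip\noindent
{\bf (b)} by $(\rho K,E)$ for Haar-almost all $\rho\in O(d)$, if $K$ and $E$ are given;

\smallskip\noindent
{\bf (c)} for every $E$, if $S_k(K,\cdot)$ has a bounded density with respect to $\cH^{d-1}$;

\smallskip\noindent
{\bf (d)} if $K$ is a polytope and no $k$-face of $K$ contains a segment orthogonal to $E$.
\end{theorem}

\begin{proof}
As $t\to0$, we have $T_tK\to K|E$, so the left-hand side of \eqref{rept} tends to $v_k(K,E)$. On the right we use dominated convergence, based on the estimate
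$$
|g_t(E,u,U)|\le c\,\omega_m^{-1}\|R_tu\|^{2-m},
$$
which follows from \eqref{bound}.

If $m\le2$, the functions $g_t$ are uniformly bounded. They converge also when $u\in E$, because then $\|R_tu\|=t$ and $h(R_t,u,U)$ is a polynomial in $t$ of size $O(t^2)$. This proves the first assertion.

If $m\ge3$ and $I(K,E)<\infty$, then the flags with $u\in E$ form a $\psi_k(K,\cdot)$-null set. Since $\|R_tu\|\ge\|u|E^\perp\|$, the function $c\,\omega_m^{-1}\|u|E^\perp\|^{2-m}$ is an integrable majorant. This proves the second assertion.

It remains to check (a)--(d). Writing $\|u|E^\perp\|=\sin\vartheta$, we have
$$
\int_{S^{d-1}}\|u|E^\perp\|^{2-m}\,\cH^{d-1}(du)=\omega_k\omega_m\int_0^{\pi/2}\sin\vartheta\,\cos^{k-1}\vartheta\,d\vartheta<\infty,
$$
which gives (c). By invariance, the mean of $\|u|E^\perp\|^{2-m}$ over $E$, for fixed $u$, equals its mean over $u$, for fixed $E$. Tonelli's theorem now yields $\int I(K,E)\,\nu^d_k(dE)<\infty$, and hence (a). Part (b) follows because $I(\rho K,E)=I(K,\rho^{-1}E)$. In case (d) we have $F^\perp\cap E=\{0\}$ for all $F\in\cF_k(K)$, so the compact support of $S_k(K,\cdot)$ does not meet $E$.
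\end{proof}

\section{Explicit form of the kernel}

We now evaluate \eqref{gdef}. The resulting coefficients were found in \cite[Section 5]{GHHRW}, by recursions for Grassmannian integrals and a combinatorial identity proved in the appendix of that paper. We obtain them by computing one Gaussian expectation in two ways.

Let $A,W\in G(n,j)$, where $0\le j\le n$, and let $\pi_A$ be the orthogonal projection onto $A$. As in \cite{HRW}, $\langle A,W\rangle_i$ denotes the length of the component of $\xi_W$ in $\bigwedge_{j-i}A\wedge\bigwedge_iA^\perp$. Let $\lambda_1,\dots,\lambda_j$ be the eigenvalues of the quadratic form $\|\pi_Ax\|^2$ on $W$, and let $\sigma_r(A,W)$ be their $r$th elementary symmetric function. Then
\begin{equation}\label{gen}
\prod_{l=1}^j\bigl(\alpha\lambda_l+\beta(1-\lambda_l)\bigr)=\sum_{i=0}^j\alpha^{j-i}\beta^i\langle A,W\rangle_i^2
\end{equation}
for all real $\alpha,\beta$, since for $\alpha,\beta\ge0$ both polynomials equal $\|(\sqrt\alpha\,\pi_A+\sqrt\beta\,\pi_{A^\perp})\xi_W\|^2$.

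\begin{theorem}\label{explicit}
The function
$$
\varphi_A(W):=\frac{\binom nj\binom{n+1}j}{j+1}\sum_{i=0}^j(-1)^i\binom{n+1}{i}^{-1}\langle A,W\rangle_i^2
$$
satisfies $\int_{G(n,j)}\varphi_A(W)\langle W,B\rangle^2\,\nu^n_j(dW)=\langle A,B\rangle^2$ for all $B\in G(n,j)$.
\end{theorem}

\begin{proof}
We may assume $j\ge1$. Multiply \eqref{gen}, with $\alpha=1-s$ and $\beta=-s$, by $(1-s)^{n+1-j}$. The product on the left of \eqref{gen} is then $\sum_r(-s)^{j-r}\sigma_r(A,W)$. Integrating over $s\in[0,1]$ with the beta integral, we obtain
\begin{equation}\label{phisigma}
\varphi_A(W)=\frac{\binom nj}{(j+1)!}\sum_{r=0}^j(-1)^{j-r}(j-r)!\,\frac{(n+2)!}{(n+2-r)!}\,\sigma_r(A,W).
\end{equation}

Let $a,b$ be $n\times j$ matrices whose columns are orthonormal bases of $A,B$. Let $X$ and $Z$ be an $n\times j$ and a $j\times j$ matrix, all of whose entries are independent standard Gaussian variables. Put
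$$
Y:=a^\top X,\qquad f(X):=\det(b^\top X)^2,\qquad H(Y):=\Ex_Z\det(Y+\mathrm iZ)^2 .
$$

Averaging over $Z$ in this way replaces each power of an entry of $Y$ by the corresponding Hermite polynomial. Write $X=aY+X'$, where $X'=\pi_{A^\perp}X$ is independent of $Y$. Gaussian integration by parts gives $\Ex[Hf]=\Ex[\det(\partial_Y)^2f]$. Since $f$ is homogeneous of degree $2j$, this derivative is constant. It may therefore be computed on $X'=0$, where $f=\langle A,B\rangle^2(\det Y)^2$. Cayley's identity (see \cite{CSS}),
$$
\det(\partial_Y)(\det Y)^s=s(s+1)\cdots(s+j-1)(\det Y)^{s-1},
$$
applied with $s=2$ and $s=1$, yields
\begin{equation}\label{first}
\Ex[Hf]=j!\,(j+1)!\,\langle A,B\rangle^2 .
\end{equation}

For the second computation, expand $\det(Y+\mathrm iZ)$ in products of complementary minors of $Y$ and $\mathrm iZ$. Distinct minors of $Z$ are orthogonal in $L^2$, as a sign change in one row or column shows, and a minor of order $l$ has second moment $l!$. Hence
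$$
H(Y)=\sum_{r=0}^j(-1)^{j-r}(j-r)!\sum_{|J|=r}\|\pi_Ax_J\|^2,
$$
where $x_J$ is the exterior product of the columns of $X$ with indices in $J$.

Gram--Schmidt orthonormalization of these columns gives a uniformly distributed orthonormal system $q_1,\dots,q_j$, with span $W$, and $j$ normalizing factors. The squares of these factors are $\chi^2$-variables with $n,n-1,\dots,n-j+1$ degrees of freedom, independent of each other and of the system. A $\chi^2$-variable with $l$ degrees of freedom has first two moments $l$ and $l(l+2)$. Thus, for $J=\{1,\dots,r\}$,
$$
\Ex\bigl[\|\pi_Ax_J\|^2f(X)\bigr]=\frac{n!}{(n-j)!}\,\frac{(n+2)!}{(n+2-r)!}\,\Ex\bigl[\|\pi_Aq_J\|^2\langle W,B\rangle^2\bigr].
$$
Both expectations depend only on $|J|$, by exchangeability, and $\sum_{|J|=r}\|\pi_Aq_J\|^2=\sigma_r(A,W)$. In view of \eqref{phisigma}, summation gives
$$
\Ex[Hf]=j!\,(j+1)!\;\Ex\bigl[\varphi_A(W)\langle W,B\rangle^2\bigr].
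$$
As $W$ has distribution $\nu^n_j$, comparison with \eqref{first} completes the proof.
\end{proof}

Let $u\notin E$. We apply the theorem in $u^\perp$, with $n=d-1$, $j=m-1$ and $A=E^\perp\cap u^\perp$. For $L\in G_u$, we have $\xi_L=u\wedge\xi_{L\cap u^\perp}$ and $\xi_{E^\perp}=e\wedge\xi_A$, where $e$ is the unit vector in the direction of $u|E^\perp$. Since $u\perp A$,
\begin{equation}\label{split}
\|R_0\xi_L\|^2=\langle E^\perp,L\rangle^2=\|u|E^\perp\|^2\langle A,L\cap u^\perp\rangle^2 .
\end{equation}
So $U\mapsto\|u|E^\perp\|^2\varphi_A(U\cap u^\perp)$ solves the integral equation \eqref{inteq} for $R=R_0$. This solution is a quadratic form in $\xi_U$. Like $h(R_0,u,\cdot)$, it is therefore of the form $\ell(p_U)$ with a linear functional $\ell$ on $H_u$. There is only one such solution, because \eqref{inteq} prescribes $\ell$ on the vectors $C_up_L$, which span $H_u$. Consequently,
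\begin{equation}\label{kernel}
g(E,u,U)=\omega_{d-k}^{-1}\,\|u|E^\perp\|^{k-d+2}\,\varphi_{E^\perp\cap u^\perp}(U\cap u^\perp),\qquad u\notin E.
\end{equation}

\section{Final remarks}

Formula \eqref{kernel} shows that, for $u\notin E$, our kernel is the one in \cite{GHHRW}. For $u\in E$, that paper assigns the value $0$, whereas we keep the limit of $g_t$. The two conventions agree for $k=d-1$, where \eqref{rep} is Cauchy's formula. For $k\le d-3$ and $I(K,E)<\infty$, they differ at most on a null set. For $k=d-2$, we have proved \eqref{rep} with the limiting values.

Lemma \ref{image} also gives the representation for polytopes in \cite[Theorem 1]{GHHRW}. If $\langle E^\perp,F^\perp\rangle\ne0$, the integrand belonging to $F$ converges uniformly as $t\to0$. Otherwise, the contribution of $F$ is at most $V_k(T_tF)$, which tends to $V_k(F|E)=0$. Hence
$$
v_k(P,E)=\omega_m^{-1}\sum_{\substack{F\in\cF_k(P)\\ \langle E^\perp,F^\perp\rangle\ne0}}V_k(F)\int_{n(P,F)}\frac{\langle E^\perp,F^\perp\rangle^2}{\|u|E^\perp\|^m}\,\cH^{m-1}(du),
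$$
and \eqref{split} converts this into the form stated there.

Finally, according to \cite{GHHRW}, the thesis \cite{Hind} treats the representation by another method. The comparisons made in this paper refer to the proofs in \cite{GHHRW,HRW,HRW2}; we have not examined the argument of the thesis.

\begin{thebibliography}{99}

\bibitem{AAG} S.T. Ali, J.-P. Antoine, J.-P. Gazeau, Continuous frames in Hilbert space. {\em Ann. Physics} {\bf 222}, 1--37 (1993).

\bibitem{Amb} R.V. Ambartzumian, Combinatorial integral geometry, metrics and zonoids. {\em Acta Appl. Math.} {\bf 9}, 3--28 (1987).

\bibitem{CSS} S. Caracciolo, A.D. Sokal, A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians. {\em Adv. Appl. Math.} {\bf 50}, 474--594 (2013).

\bibitem{GHHRW} P. Goodey, W. Hinderer, D. Hug, J. Rataj, W. Weil, A flag representation of projection functions. {\em Adv. Geom.} {\bf 17}, 303--322 (2017). Numbering as in arXiv:1502.06747.

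\bibitem{Hind} W. Hinderer, {\em Integral Representations of Projection Functions}. PhD Thesis, University of Karlsruhe, 2002.

\bibitem{HHW} W. Hinderer, D. Hug, W. Weil, Extensions of translation invariant valuations on polytopes. {\em Mathematika} {\bf 61}, 236--258 (2015).

\bibitem{HRW} D. Hug, J. Rataj, W. Weil, A product integral representation of mixed volumes of two convex bodies. {\em Adv. Geom.} {\bf 13}, 633--662 (2013).

\bibitem{HRW2} D. Hug, J. Rataj, W. Weil, Flag representations of mixed volumes and mixed functionals of convex bodies. {\em J. Math. Anal. Appl.} {\bf 460}, 745--776 (2018); arXiv:1705.04816.

\bibitem{S} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}. 2nd Ed., Cambridge University Press, Cambridge 2014.

\end{thebibliography}
\end{document}
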